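\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cd}{\mathcal{C}_{d}}
\newcommand{\Cdiv}{\mathcal{C}_{\mathrm{div}}}
\newcommand{\Cr}{\mathcal{C}_{r}}

\title{Derandomizing Gaussian Arbitrarily Varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elimination technique removes common randomness from codes for arbitrarily varying channels, but it fails when the jammer has a power constraint. We prove a replacement for single-hop Gaussian networks with any number of users and antennas, any demands, and power or rank constraints on the jammers. First, the deterministic capacity region is exactly the region achievable with an independent secret key for each transmitter, restricted to input covariances that the jammers cannot reproduce. Second, we find the deterministic capacity regions of jammed MIMO broadcast and multiple-access channels. In every network, at such covariances, a power-limited jammer costs less than half a bit per receive antenna beyond the cost of white noise. Third, this excess need not be zero. In the two-user interference channel, a jammer that is weaker than the user and arbitrarily weak relative to the noise can nearly halve the user's rate.
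\end{abstract}

\section{Introduction}

In the Gaussian arbitrarily varying channel (AVC), a jammer who knows the code but not the message adds any signal of power at most $\Lambda$. With a secret key shared by the encoder and decoder, the capacity is the same as against Gaussian noise of power $\Lambda$ \cite{HN87}. Without a key, under average error, this remains true if the transmitter's power exceeds $\Lambda$. Otherwise the jammer can send a counterfeit codeword and the capacity is zero \cite{CN91}.

Sarwate and Gastpar \cite{SG} asked which resources make worst-case interference as harmless as random noise. They left open the capacity region of a jammed degraded broadcast channel and the capacity of a MIMO channel with a rank-limited jammer. For i.i.d.\ noise, Gaussian noise is known to be the worst case in every wireless network \cite{SA}. For jammers, deterministic codes have been studied one network at a time \cite{Cs92,PS,HKbc,HKic}. Even the half-bit approximation for the two-user interference channel was left open in \cite{HKic}.

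We treat all single-hop Gaussian networks in which each message originates at one transmitter, and obtain three results:
\begin{enumerate}
\item We determine exactly what is lost by giving up independent secret keys at the transmitters. The only loss is a restriction on the input covariances: a signal must not arrive at a receiver that wants it with a covariance that the jammer there could produce (Theorem \ref{thm:elim}).
\item We compare jamming with Gaussian noise (Theorem \ref{thm:gauss}). This gives single-letter capacity regions for MIMO broadcast and multiple-access channels, settles the rank-limited capacity problem of \cite{SG} and the half-bit problem of \cite{HKic}, and gives a half-bit approximation for every single-antenna network.
\item We show that a jammer can be strictly worse than Gaussian noise even when it is too weak to counterfeit a codeword (Theorem \ref{thm:sep}). This already happens in the two-user interference channel. Independent keys of any size do not repair the loss, whereas a key common to both transmitters does.
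\end{enumerate}

Thus common randomness has two functions in a network. It authenticates codewords, and sufficient power can always replace it in this role. It also hides the way transmitters coordinate, and exceeding the jammer's power does not accomplish that. Related work is discussed in the section where it is used.

\section{Eliminating common randomness}

Ahlswede's elimination technique \cite{Ahl} shortens the key to $O(\log n)$ bits and sends it in a brief prefix. Jahn \cite{Jahn} extended it to multiuser channels. It does not apply under a state constraint \cite{CN88}, since the jammer can spend its whole budget on counterfeit prefixes. Direct constructions are known for vector channels \cite{Cs92} and the two-user multiple-access channel \cite{PS}.

The closest precedent for our approach is due to Hosseinigoki and Kosut \cite{HKbc}. They solved the two-user scalar broadcast channel by switching segments of a superposition codeword on and off to convey a key. Like them, we use the fact that the jammer cannot cancel a codeword it does not know. Our construction applies to an arbitrary code, so it covers networks whose optimal codes are unknown.

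\subsection{Channel model}

Logarithms are natural and $\|\cdot\|$ is the Euclidean or Frobenius norm. Transmitter $i\in[L]$ has $d_i$ antennas and receiver $j\in[J]$ has $r_j$ antennas. Over $n$ channel uses,
\[
Y_j=\sum_{i=1}^{L}H_{ji}X_i+s_j+W_j,
\]
where $X_i\in\R^{d_i\times n}$, the matrices $H_{ji}$ are fixed, and $W_j\in\R^{r_j\times n}$ has i.i.d.\ $\mathcal N(0,1)$ entries. Whitening reduces any positive definite noise covariance to this case.

The jamming signal $s_j$ is \emph{admissible} if $n^{-1}s_js_j^T\in\cK_j$. The \emph{jamming set} $\cK_j$ is a nonempty compact set of positive semidefinite matrices that is downward closed: $0\preceq K'\preceq K\in\cK_j$ implies $K'\in\cK_j$. It need not be convex, so a rank constraint may be added to a total or per-antenna power constraint.

There are finitely many independent messages, with message $a$ uniform on $[N_a]$. Each belongs to one transmitter and is wanted by a nonempty set of receivers. Every transmitter has a message. We write $i\to j$ if receiver $j$ wants some message of transmitter $i$.

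We use three kinds of codes. The jammers know the code, but not the messages or keys.
\begin{itemize}
\item A \emph{deterministic} code uses no randomness, and every codeword satisfies $\|X_i\|^2\le n\Gamma_i$, where $\Gamma_i>0$.
\item A \emph{divided} code has independent keys $\kappa_1,\dots,\kappa_L$ of unlimited size. Transmitter $i$ knows $\kappa_i$ and the receivers know all keys. These are the divided-randomness codes of \cite{Jahn,GH,PS}.
\item A \emph{randomized} code has one key known to all transmitters and receivers.
\end{itemize}
A code has \emph{covariance} $\Sigma=(\Sigma_1,\dots,\Sigma_L)$ if $X_iX_i^T\preceq n\Sigma_i$ always holds. Its error is the probability that receiver $j$ misdecodes a wanted message, averaged over messages, keys and noise, and maximized over $j$ and admissible $s_j$.

A rate vector $R$ is \emph{achievable} if there is a sequence of codes with blocklengths tending to infinity, error tending to zero, and $\liminf n^{-1}\log N_a\ge R_a$ for each $a$.\footnote{We allow a subsequence of blocklengths. Our constructions give codes of every large length when started from codes of every large length, so the explicit regions and bounds in Sections \ref{sec:gauss} and \ref{sec:sep} hold under that convention too.} All regions consist of strictly positive vectors. A message of rate zero is deleted from the network, as is a transmitter left without messages. Let $\Cd$ be the region achievable by deterministic codes, and let $\Cdiv(\Sigma)$ and $\Cr(\Sigma)$ be the regions achievable by divided and randomized codes with covariance $\Sigma$. By diagonalization, these are relatively closed in the positive orthant.

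\subsection{Main result}

Define the covariances that cannot be counterfeited by
\[
\cF_i=\bigl\{\Sigma_i\succeq0:\ \tr\Sigma_i\le\Gamma_i,\ \ H_{ji}\Sigma_iH_{ji}^T\notin\cK_j\text{ whenever }i\to j\bigr\},
\]
and let $\overline\cF$ be the closure of $\cF=\cF_1\times\dots\times\cF_L$.

\begin{theorem}\label{thm:elim}
For every network as above,
\[
\Cd=\bigcup_{\Sigma\in\overline\cF}\Cdiv(\Sigma).
\]
\end{theorem}

The restriction involves one transmitter at a time. Links that carry only interference impose no condition, even if the code decodes that interference. When every $\cK_j=\{0\}$ the model includes the ordinary Gaussian interference channel, so the general statement is a reduction. Formulas for particular networks follow in Section \ref{sec:gauss}.

\subsection{Analysis}

Each transmitter chooses its key privately and sends it in a short trailer, together with a random linear sketch of the signal it has just sent. The jammer can forge a bounded number of trailers. For each candidate, the receiver sketches its own observation and subtracts the claimed sketch. The true candidate lowers the received power, in some direction, below its unjammed level. A forgery cannot do this.

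We first show that divided codes tolerate small changes to the network. The use of a key to resolve a list is standard \cite{Lan}.

\begin{lemma}[Lists]\label{lem:list}
Consider divided or randomized codes with rates $R$. Suppose that, with probability tending to one uniformly over the jamming signal, each receiver finds each wanted message $a$ in a list of size at most $e^{n\gamma_a+o(n)}$, where $\gamma_a<R_a$. Then $(R_a-\gamma_a)_a$ is achievable by codes of the same kind and covariance.
\end{lemma}

\begin{proof}
For small $\eta>0$ let $N_a'=\lfloor e^{n(R_a-\gamma_a-\eta)}\rfloor$. Add a uniformly random map $\pi_a:[N_a']\to[N_a]$ to the key of the owner of $a$, and encode $M'_a$ as $\pi_a(M'_a)$. The other values of $\pi_a$ are independent of the list. One of them lies in it with probability at most $N_a'e^{n\gamma_a+o(n)}/N_a\to0$.
\end{proof}

\begin{lemma}[Guessing the noise]\label{lem:guess}
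Let $\psi(y,\kappa)$ be a decoder on $\R^D$ and let $\tau,\delta>0$. There is a list decoder $\mathcal L(y,\kappa)$ of size at most $b=4(1+\delta/\tau)^{D/2}e^{\sqrt{2D}}$ such that, for any jointly distributed $(M,\kappa,Y,E)$ and an independent standard Gaussian vector $G$,
\[
\Prob(M\notin\mathcal L(Y,\kappa))\le2\,\Prob\bigl(\psi(Y+E+\sqrt\tau G,\kappa)\ne M\bigr)+\Prob(\|E\|^2>\delta D).
\]
\end{lemma}

\begin{proof}
List the messages whose decoding regions have probability at least $1/b$ under $q=\mathcal N(y,(\tau+\delta)I)$. Condition on $(M,\kappa,Y,E)$ and put $p=\mathcal N(Y+E,\tau I)$. By Markov's inequality, it suffices to show that $M$ is listed when $\|E\|^2\le\delta D$ and its decoding region has $p$-probability at least $1/2$. At the point $Y+E+\sqrt\tau G$,
\[
\log\frac{dp}{dq}=\frac D2\log\Bigl(1+\frac\delta\tau\Bigr)+\frac{\|E\|^2+2\sqrt\tau\langle E,G\rangle-\delta\|G\|^2}{2(\tau+\delta)}.
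\]
The last term has mean at most $0$ and variance at most $D/2$. Hence $dp/dq\le b/4$ with $p$-probability at least $3/4$. The decoding region therefore has $q$-probability at least $(1/4)(4/b)=1/b$.
\end{proof}

The next consequence is an operational counterpart of the Wasserstein continuity of entropy \cite{PW}.

\begin{lemma}[Perturbation]\label{lem:pert}
Let $Y^\circ=A+W\in\R^D$, with $W$ standard Gaussian and independent of $(M,\kappa,A)$. Suppose $\psi(Y^\circ,\kappa)$ has error $e$, and fix $0<\delta\le1$. For large $D$ there is a list decoder of size at most $e^{5D\sqrt\delta}$, depending only on $\psi$ and $\delta$, whose error on any $Y$ is at most
\[
2e+\Prob(\|Y-Y^\circ\|^2>\delta D)+\Prob(\|W\|^2>4D).
\]
\end{lemma}

\begin{proof}
Take $\tau=\sqrt\delta$ and $E=Y^\circ-Y-(1-\sqrt{1-\tau})W$. Then $Y+E+\sqrt\tau G=A+\sqrt{1-\tau}\,W+\sqrt\tau G$, on which $\psi$ has the same error as on $Y^\circ$. Outside the two displayed events, $\|E\|^2\le9\delta D$. Apply Lemma \ref{lem:guess} with $9\delta$ in place of $\delta$.
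\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
For each $\gamma>0$ there is $\epsilon>0$ with the following property. If $R\in\Cdiv(\Sigma)$, all $R_a>\gamma$, and $\|\Sigma_i'-\Sigma_i\|\le\epsilon$ for all $i$, then $(R_a-\gamma)_a$ is achievable by divided codes with covariance $\Sigma'$ against the jamming sets $(1+\epsilon)\cK_j$. The number $\epsilon$ depends only on $\gamma$, the channel matrices, and upper bounds on the transmit and jamming powers.
\end{lemma}

\begin{proof}
Write each codeword as $\Sigma_i^{1/2}U_i$ with $U_iU_i^T\preceq nI$, and send $(\Sigma_i')^{1/2}U_i$ instead. If $s_j$ is admissible for $(1+\epsilon)\cK_j$, then $s_j/\sqrt{1+\epsilon}$ is admissible for $\cK_j$. The new output is therefore within squared distance $\delta r_jn$ of an output of the old network, where $\delta\to0$ as $\epsilon\to0$. Apply Lemmas \ref{lem:pert} and \ref{lem:list}.
\end{proof}

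We also need the usual sampling argument \cite{Ahl,Jahn,SG}.

\begin{lemma}[Short keys]\label{lem:keys}
A divided code can be replaced by one in which each key is uniform on $n^2$ values, with an increase of $o(1)$ in error.
\end{lemma}

\begin{proof}
Draw $n^2$ independent samples of each key, and let each transmitter choose uniformly among its samples. For fixed $j$ and $s_j$, the new error has the old error as its mean. Changing one sample changes it by at most $n^{-2}$. By McDiarmid's inequality, it exceeds its mean by $n^{-1/4}$ with probability at most $\exp(-2n^{3/2}/L)$. Take a union bound over $j$ and a $1/n$-net of admissible signals, which has size $e^{O(n\log n)}$. This suffices because the total variation distance between $\mathcal N(s,I)$ and $\mathcal N(s',I)$ is at most $\|s-s'\|$.
\end{proof}

We now construct the trailer. Call a sequence of random matrices $B$, with a fixed number of rows, \emph{spread} if $\E\|B\|^2=O(n)$ and $\sup_{\|v\|=1}\E\|Bv\|^2=o(n)$. Standard Gaussian noise is spread. The property is preserved by finite sums and by left multiplication by fixed matrices. If $B$ is spread and $C$ is independent of $B$ with $\E\|C\|^2=O(n)$, then summing over the rows of $C$ gives
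\begin{equation}\label{eq:spread}
\E\|BC^T\|^2=o(n^2).
\end{equation}

\begin{lemma}[Authenticated trailer]\label{lem:trailer}
Fix $\epsilon>0$, and suppose $H_{ji}\Sigma_iH_{ji}^T\notin\cK_j$ whenever $i\to j$. Let the transmitters send independent spread matrices $B_i\in\R^{d_i\times n}$ with $B_iB_i^T=n\Sigma_i$. Let transmitter $i$ also hold a variable $V_i$ with $e^{o(n)}$ possible values, which may depend on $B_i$.

Using a private uniform seed $\omega_i$ with polynomially many values, each transmitter can append a trailer, of common length at most $\epsilon n$ and energy at most $\epsilon n$, with the following property. Whenever $i\to j$, receiver $j$ recovers $(V_i,\omega_i)$ with probability tending to one, uniformly over full-length jamming signals satisfying $s_js_j^T\in n\cK_j$.
\end{lemma}

\begin{proof}
Let $A_j=\sum_iH_{ji}B_i+W_j$ be the unjammed output in the first $n$ channel uses, and put $T_j=I+\sum_iH_{ji}\Sigma_iH_{ji}^T$. Applying \eqref{eq:spread} to the cross terms gives
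\begin{equation}\label{eq:gram}
\E\|A_jA_j^T-nT_j\|^2=o(n^2).
\end{equation}

\emph{Sketches.} We use the sketches of Alon, Matias and Szegedy \cite{AMS}. Let $k=\lceil\sqrt n\rceil$. There is a family of $n\times k$ matrices $\Phi_\omega$, with polynomially many and at least $n$ seeds $\omega$, whose entries are four-wise independent and uniform on $\{\pm k^{-1/2}\}$ when $\omega$ is uniform. For fixed vectors $x,y$, the variable $x^T\Phi_\omega\Phi_\omega^Ty$ has mean $\langle x,y\rangle$ and variance at most $2\|x\|^2\|y\|^2/k$. So for fixed matrices $C,C'$,
\begin{equation}\label{eq:ams}
\E_\omega\|C\Phi_\omega\Phi_\omega^TC'^T-CC'^T\|^2\le2\|C\|^2\|C'\|^2/k.
\end{equation}
Let $\tilde A_j$ be an independent copy of $A_j$, and define
\[
f(\omega)=\sum_j\Bigl(\E\|A_j\Phi_\omega\Phi_\omega^TA_j^T-nT_j\|^2+\E\|A_j\Phi_\omega\Phi_\omega^T\tilde A_j^T\|^2\Bigr).
\]
By \eqref{eq:spread}--\eqref{eq:ams} and $\E\|A_j\|^4=O(n^2)$, the mean of $f$ is $o(n^2)$. Keep the set $\Omega$ of seeds for which $f$ is at most twice its mean. It contains at least half of the seeds, so \eqref{eq:ams} holds on $\Omega$ with $4$ in place of $2$. The second expectation in $f$ equals $\|\E[(A_j\Phi_\omega)^TA_j\Phi_\omega]\|^2$. Hence, uniformly over \emph{all} $\omega\in\Omega$,
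\begin{equation}\label{eq:seeds}
\E\|A_j\Phi_\omega\Phi_\omega^TA_j^T-nT_j\|^2=o(n^2),\qquad\sup_{\|v\|=1}\E\|A_j\Phi_\omega v\|^2=o(n).
\end{equation}

\emph{Encoding.} Transmitter $i$ draws $\omega_i$ uniformly from $\Omega$. It rounds the entries of $B_i\Phi_{\omega_i}$, which are $O(n)$, to integers and calls the result $Q_i$. Its \emph{label} is $u_i=(V_i,\omega_i,Q_i)$. There are $e^{o(n)}$ possible labels.

Put $\ell=\lfloor\epsilon n/L\rfloor$. Random selection and Hoeffding's inequality give vectors $c_u\in\{\pm1\}^\ell$, one per label, with $\max_{u\ne u'}|\langle c_u,c_{u'}\rangle|=o(n)$. If $i\to j$ then $H_{ji}\ne0$, since $0\in\cK_j$. Choose a unit vector $g_i$ outside the kernels of these matrices. The trailer has $L$ slots of length $\ell$. Transmitter $i$ sends $g_ic_{u_i}^T$ in slot $i$ and is silent in the others.

\emph{A bounded list.} Fix $i\to j$ and the jamming signal. Projecting slot $i$ onto $H_{ji}g_i$ and rescaling gives $y=c_{u_i}+s'+w'$. Here $s'$ is fixed, $\|s'\|^2=O(n)$, and $w'$ is white Gaussian noise of fixed variance. The receiver's candidates are the labels with $\langle y,c_u\rangle\ge\ell/2$.

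Let $\mathcal U=\{u:|\langle s',c_u\rangle|\ge\ell/4\}$ and $t=|\mathcal U|$. Summing these $c_u$ with suitable signs and using the Cauchy--Schwarz inequality,
\[
(t\ell/4)^2\le\|s'\|^2\bigl(t\ell+t^2o(n)\bigr).
\]
Thus $t=O(1)$, uniformly in the jamming signal. We have $\Prob(u_i\in\mathcal U)\le t/|\Omega|\to0$. A union bound shows that $\max_u|\langle w',c_u\rangle|=o(n)$ in probability. So with probability tending to one, $u_i$ is a candidate and every other candidate belongs to the \emph{nonrandom} set $\mathcal U$.

\emph{The test.} Put $P=H_{ji}\Sigma_iH_{ji}^T$. No $K\in\cK_j$ satisfies $K\succeq P$, because $\cK_j$ is downward closed. By compactness,
\[
\max_{K\in\cK_j}\lambda_{\min}(K-P)=-2\eta<0.
\]
Let $s$ be the first $n$ columns of the jamming signal, so $n^{-1}ss^T\in\cK_j$. For a candidate $u=(V,\omega,Q)$, the receiver computes
\[
Z_u=(A_j+s)\Phi_\omega-H_{ji}Q
\]
and accepts $u$ if $\lambda_{\min}(n^{-1}Z_uZ_u^T-T_j)<-\eta$. Below, $o_P(n)$ denotes a term that is $o(n)$ in probability, uniformly over jamming signals and fixed labels.

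For the true label, put $A'=A_j-H_{ji}B_i$. Then $Z_{u_i}$ equals $(A'+s)\Phi_{\omega_i}$ up to a rounding error of norm $O(n^{1/4})$, and $\omega_i$ is independent of $A'$. By \eqref{eq:ams} and then \eqref{eq:spread},
\[
Z_{u_i}Z_{u_i}^T=(A'+s)(A'+s)^T+o_P(n)=n(T_j-P)+ss^T+o_P(n).
\]
So the true label is accepted with probability tending to one.

For a fixed label $u$, we have $Z_u=A_j\Phi_\omega+C$ with $C$ nonrandom. Let $\Pi$ be the orthogonal projection onto the row space of $C$. It has rank at most $r_j$, so \eqref{eq:seeds} gives
\[
Z_uZ_u^T\succeq Z_u(I-\Pi)Z_u^T=A_j\Phi_\omega(I-\Pi)\Phi_\omega^TA_j^T=nT_j+o_P(n).
\]
So $u$ is rejected with probability tending to one. A union bound over $\mathcal U$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
\emph{Achievability.} Let $\Sigma\in\overline\cF$ and $R\in\Cdiv(\Sigma)$. Fix a small $\gamma>0$ and take $\epsilon_0$ from Lemma \ref{lem:cont}. Each $\cF_i$ is relatively open in $\{\Sigma_i\succeq0:\tr\Sigma_i\le\Gamma_i\}$. We can therefore choose $\Sigma'\in\cF$ within $\epsilon_0$ of $\Sigma$ with $\Sigma_i'\succ0$ and $\tr\Sigma_i'<\Gamma_i$. Then choose $0<\epsilon\le\epsilon_0/2$ so small that
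\[
\tr\Sigma_i'+\epsilon\le\Gamma_i,\qquad H_{ji}\Sigma_i'H_{ji}^T\notin(1+2\epsilon)\cK_j\quad\text{whenever }i\to j.
\]
Lemmas \ref{lem:cont} and \ref{lem:keys} give divided codes with rates $R_a-\gamma$, covariance $\Sigma'$, and $n^2$ values per key, which are reliable against $(1+2\epsilon)\cK_j$. Let each transmitter draw its key privately, and let $X_i$ be its codeword.

We first turn $X_i$ into a spread matrix with an exact covariance. Let $\Pi_i$ project onto the eigenvectors of $\E[X_i^TX_i]$ with eigenvalue above $\sqrt n$. Its rank is $O(\sqrt n)$. Round the coordinates of $X_i\Pi_i$ in an orthonormal basis of this space to integers, obtaining $\hat X_i$. This matrix has $e^{O(\sqrt n\log n)}$ possible values. In
\[
X_i'=X_i-\hat X_i=X_i(I-\Pi_i)+(X_i\Pi_i-\hat X_i),
\]
the two terms have orthogonal row spaces, and the second has squared norm $O(\sqrt n)$. Hence $X_i'$ is spread and $X_i'X_i'^T\preceq n\Sigma_i'+O(\sqrt n)I$.

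Put $h=\lceil n^{2/3}\rceil$ and $m=n+h\max_id_i$. For large $n$ we have $m\Sigma_i'-X_i'X_i'^T\succeq0$. Extend $X_i'$ to $m$ columns by placing the square root of this matrix in one of $h$ disjoint groups of $d_i$ new columns, chosen privately and uniformly, with zeros elsewhere. For a unit vector $v$, the new block $F$ satisfies $\E\|Fv\|^2=O(n/h)$. The resulting matrices $B_i$ are independent and spread, and $B_iB_i^T=m\Sigma_i'$.

Regard the messages as polynomials of degree at most $n$ over the field with $2^h$ elements. Transmitter $i$ privately draws a uniform field element $z_i$. Let $V_i$ consist of its key, its choice of group, $z_i$, and the values of its messages at $z_i$. It sends $B_i$ and then the trailer of Lemma \ref{lem:trailer}, applied with length $m$ and the sets $(1+2\epsilon)\cK_j$. Its energy is at most $m(\tr\Sigma_i'+\epsilon)\le m\Gamma_i$. The total length is between $m$ and $(1+2\epsilon)n$. So every admissible jamming signal is covered both by that lemma and, on the first $n$ columns, by the divided code.

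Receiver $j$ takes the first $n$ columns of its output. For every possible tuple of keys and every possible $(\hat X_1,\dots,\hat X_L)$, it adds $\sum_iH_{ji}\hat X_i$ and runs the decoder of the divided code. This gives a list of size $e^{O(\sqrt n\log n)}$ that contains the wanted messages with probability tending to one. The list and the messages are independent of the $z_i$. The probability that a wrong entry agrees with the true message at $z_i$ is thus at most $e^{O(\sqrt n\log n)}n2^{-h}\to0$. Since the receiver recovers $V_i$ whenever $i\to j$, it identifies its messages.

Finally, the private randomness of transmitter $i$ is uniform on a finite set, and every receiver with $i\to j$ recovers it. Declare it to be an extra part of one message of that transmitter. The code is now deterministic, with rates at least $(R_a-\gamma)/(1+2\epsilon)$. Let $\gamma,\epsilon\to0$.

\emph{Converse.} Take deterministic codes achieving $R$ with errors $e_n\to0$. Let $x_i(\mu)$ be the codeword of transmitter $i$ for its message tuple $\mu$. Suppose receiver $j$ wants message $a$ of this transmitter. Let $\mathcal S$ be the set of $\mu$ for which $H_{ji}x_i(\mu)$ is admissible at $j$.

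Consider the output when the jammer sends $H_{ji}x_i(\mu')$ for an independent uniform $\mu'$. The event that $\mu'\in\mathcal S$ and the estimate of $a$ differs from $\mu_a$ has probability at most $e_n$. By symmetry the same holds with $\mu$ and $\mu'$ exchanged. One of these events occurs whenever $\mu,\mu'\in\mathcal S$ and $\mu_a\ne\mu'_a$, so
\[
\Prob(\mu\in\mathcal S)^2\le2e_n+1/N_a\to0.
\]
Thus $n^{-1}x_i(\mu)x_i(\mu)^T\in\cF_i$ with probability tending to one. Pass to a subsequence on which the laws of these matrices converge, and choose $\Sigma_i$ in the support of each limit. Then $\Sigma\in\overline\cF$.

Fix $\delta>0$. For large $n$, each set $\mathcal T_i=\{\mu:x_i(\mu)x_i(\mu)^T\preceq n(\Sigma_i+\delta I)\}$ has probability at least some $p>0$. View the message tuples as a product of cyclic groups, and give transmitter $i$ a key of $n$ independent uniform shifts. It sends the codeword of the first shift of its message that lies in $\mathcal T_i$, or zero if there is none. Given success, the selected tuples are independent and uniform on the $\mathcal T_i$. The old decoders therefore yield lists of $n$ candidates, with error at most $L(1-p)^n+e_np^{-L}$. Lemma \ref{lem:list} gives $R\in\Cdiv(\Sigma+\delta I)$. Letting $\delta\to0$ and using Lemma \ref{lem:cont} gives $R\in\Cdiv(\Sigma)$.
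\end{proof}

\section{Jamming versus Gaussian noise}\label{sec:gauss}

We now compare the regions of Theorem \ref{thm:elim} with those of ordinary Gaussian networks. For one user with a key, such comparisons go back to Hughes and Narayan \cite{HN87,HN88}, and randomly rotated codebooks are used in \cite{SG}. The new difficulty is that separate transmitters cannot agree on a secret rotation.

\subsection{Channel model}

Choose finite subsets $\cK_j'\subseteq\cK_j$. Replace receiver $j$ by one unjammed receiver for each $K\in\cK_j'$, with the same demands and with i.i.d.\ $\mathcal N(0,I+K)$ noise. We call this a \emph{comparison network}. Let $\cG(\Sigma)$ be the set of rates achievable with covariance $\Sigma$ in every comparison network. If each $\cK_j$ has a largest element $K_j$, then $\cG(\Sigma)$ is the usual capacity region for noise covariances $I+K_j$.

A random codebook is \emph{isotropic} if its law is unchanged when all its codewords are multiplied on the right by the same orthogonal matrix. Codebooks with i.i.d.\ centered Gaussian columns are isotropic, as are their superpositions. They remain so when codewords violating a covariance constraint are replaced by zero.

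\subsection{Main results}

\begin{theorem}\label{thm:gauss}
For every network and every $\Sigma$:
\begin{enumerate}
\item[(a)] $\Cdiv(\Sigma)\subseteq\Cr(\Sigma)=\cG(\Sigma)$, with equality if there is one transmitter.
\item[(b)] If $R$ is achieved in every comparison network by independent isotropic codebooks with covariance $\Sigma$, then $R\in\Cdiv(\Sigma)$.
\item[(c)] Let $\cK_j=\{K\succeq0:\tr K\le r_j\Lambda_j\}$, and let $\cG_w(\Sigma)\supseteq\cG(\Sigma)$ be the capacity region for white noise of variance $1+\Lambda_j$ at receiver $j$. Put
\[
\Delta_a=\max_{j\text{ wants }a}\ \frac{r_j}2\log\Bigl(1+\sqrt{\Lambda_j/(1+\Lambda_j)}\Bigr).
\]
If $R\in\cG_w(\Sigma)$ and all $R_a>\Delta_a$, then $R-\Delta\in\Cdiv(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Single antennas]\label{cor:scalar}
Suppose all nodes have one antenna and $\cK_j=[0,\Lambda_j]$. Then $\Cd$ is empty unless $H_{ji}^2\Gamma_i>\Lambda_j$ whenever $i\to j$. When this condition holds, $\Cd=\Cdiv(\Gamma_1,\dots,\Gamma_L)$, and this region is within half a bit per message of the Gaussian capacity region for noise variances $1+\Lambda_j$. For the two-user interference channel it then contains the whole Han--Kobayashi region with Gaussian inputs and no time sharing.
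\end{corollary}

The last statement removes the extra power condition in the inner bound of \cite{HKic}. The explicit half-bit bounds of Etkin, Tse and Wang \cite{ETW} therefore hold whenever each user is received more strongly than its jammer.

For a broadcast channel with matrices $H_j$, let $\mathrm{DPC}(\Sigma;K_1,\dots,K_J)$ be the dirty paper coding region. It is the convex hull of the rate vectors satisfying
\[
R_j\le\frac12\log\frac{\det\bigl(I+K_j+H_j(S_1+\dots+S_j)H_j^T\bigr)}{\det\bigl(I+K_j+H_j(S_1+\dots+S_{j-1})H_j^T\bigr)}
\]
for some ordering of the receivers and some $S_j\succeq0$ with $\sum_jS_j\preceq\Sigma$. This is the capacity region for input covariance $\Sigma$ and noise covariances $I+K_j$ \cite{WSS}.

\begin{corollary}[MIMO broadcast]\label{cor:bc}
With one transmitter, one private message per receiver, and convex jamming sets,
\[
\Cd=\bigcup_{\Sigma\in\overline\cF}\ \bigcap_{K_1\in\cK_1,\dots,K_J\in\cK_J}\mathrm{DPC}(\Sigma;K_1,\dots,K_J).
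\]
\end{corollary}

\begin{corollary}[MIMO multiple access]\label{cor:mac}
With one receiver, one message per transmitter, and any jamming set $\cK$, the region $\Cd$ consists of the $R$ such that, for some $\Sigma\in\overline\cF$ and all $\mathcal S\subseteq[L]$,
\[
\sum_{i\in\mathcal S}R_i\le\min_{K\in\cK}\ \frac12\log\frac{\det\bigl(I+K+\sum_{i\in\mathcal S}H_i\Sigma_iH_i^T\bigr)}{\det(I+K)}.
\]
\end{corollary}

\subsection{Analysis}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $G$ be an $r_j\times n$ standard Gaussian matrix and put $U=(GG^T/n)^{-1/2}G$. Then $UU^T=nI$, and $\|U-G\|=o(\sqrt n)$ in probability. The matrices $s$ with $ss^T=nK$ form one orbit under right multiplication by orthogonal matrices. So for any such $s$ and a uniformly random orthogonal $\Theta$, the matrix $s\Theta$ has the law of $K^{1/2}U$.

Suppose $R\in\Cr(\Sigma)$. The code is reliable against the admissible signal $K^{1/2}U$ for each $K\in\cK_j$. By Lemmas \ref{lem:pert} and \ref{lem:list}, with $\delta\to0$, we may replace this signal by $K^{1/2}G$ without loss of rate. A comparison network has finitely many receivers, so we can then fix a good value of the key. Hence $R\in\cG(\Sigma)$.

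Conversely, suppose each comparison network has a reliable tuple $\mathbf C$ of random codebooks whose joint law is invariant under a common rotation. We may use optimal decoders, which depend only on the output and $\mathbf C$. Choose $\cK_j'$ so that every $K\in\cK_j$ has some $K'\in\cK_j'$ with $\|K^{1/2}-K'^{1/2}\|\le\delta$. Use the corresponding $\mathbf C$ on the jammed network.

Receiver $j$ draws $\Theta$ and forms $Y_j\Theta$ and $\mathbf C\Theta$. The pair $(\mathbf C\Theta,W_j\Theta)$ has its original law and is independent of $\Theta$. Thus $Y_j\Theta$ is an output for the codebooks $\mathbf C\Theta$ with independent jamming $K^{1/2}U$. With probability tending to one, it is within $O(\delta\sqrt n)$ of an output with jamming $K'^{1/2}G$. The receiver takes the union over $K'$ of the lists from Lemma \ref{lem:pert}. Lemma \ref{lem:list} resolves this list at a rate loss that vanishes with $\delta$.

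The transmitters never use $\Theta$, which can be stored in any one key. So independent isotropic codebooks give a divided code, proving (b). Any code acquires the required invariance if all transmitters apply one random rotation. This proves $\cG(\Sigma)\subseteq\Cr(\Sigma)$. The rest of (a) follows from the definitions.

For (c), take a code for the white-noise network and a receiver with $\Lambda=\Lambda_j>0$; nothing is needed if $\Lambda_j=0$. Write its jammed output as $Y=A+s+W\in\R^D$, where $D=r_jn$ and $\|s\|^2\le\Lambda D$. Put
\[
\beta=\sqrt{\frac{\Lambda}{1+\Lambda}},\qquad\rho=\frac1{1+\beta},\qquad\tau=1+\Lambda-\rho^2,\qquad E=-s-(1-\rho)W.
\]
Then $Y+E+\sqrt\tau G=A+\rho W+\sqrt\tau G$ has white noise of variance $1+\Lambda$. Also, $\|E\|^2\le\delta D$ with probability tending to one for any $\delta>\Lambda+(1-\rho)^2$. As $\delta$ decreases to this value,
\[
1+\frac\delta\tau\to\frac{2(1+\Lambda-\rho)}{1+\Lambda-\rho^2}=1+\beta.
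\]
Lemmas \ref{lem:guess} and \ref{lem:list} give the result.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:scalar} and \ref{cor:mac}]
With single antennas, $\cF$ is nonempty exactly when it contains $(\Gamma_1,\dots,\Gamma_L)$, and $\Cdiv$ is increasing in $\Sigma$. Gaussian Han--Kobayashi codebooks without time sharing are independent and isotropic. So Theorems \ref{thm:elim} and \ref{thm:gauss} give Corollary \ref{cor:scalar}.

In Corollary \ref{cor:mac}, the inequalities for a fixed $K$ describe the ordinary Gaussian multiple-access region. Independent Gaussian codebooks achieve any finite intersection of these regions. Apply Theorem \ref{thm:gauss}(a),(b) and Theorem \ref{thm:elim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bc}]
By Theorems \ref{thm:elim} and \ref{thm:gauss}(a), we must show that the intersection equals $\cG(\Sigma)$. It contains $\cG(\Sigma)$ by \cite{WSS}.

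For the reverse inclusion, consider a dirty paper scheme, given by an encoding order and jointly Gaussian $(U_1,\dots,U_J,X)$ with $\E XX^T\preceq\Sigma$. With $Z_j\sim\mathcal N(0,I+K_j)$, put
\[
\varphi_j(K_j)=I(U_j;H_jX+Z_j)-I(U_j;\text{previously encoded }U_l).
\]
Up to a constant this has the form $\frac12\log\det(P+N+K_j)-\frac12\log\det(N+K_j)$, with $P\succeq0$ and $N\succ0$. It is therefore continuous and convex in $K_j$ \cite{DC}.

Let $\pi$ be a finitely supported distribution on schemes. Run each scheme on the corresponding fraction of the block, with bins indexed by the whole message, and decode the parts jointly. The standard binning analysis \cite{Marton} shows that positive rates $R_j<\min_{K_j}\E_\pi\varphi_j(K_j)$ are achievable in every comparison network.

The set $\mathcal D\subseteq\R^J$ of vectors satisfying these inequalities for some $\pi$ is convex and downward closed. For weights $w\ge0$, the minimax theorem gives
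\[
\sup_{R\in\mathcal D}\langle w,R\rangle
=\sup_\pi\min_{K_1,\dots,K_J}\sum_jw_j\E_\pi\varphi_j(K_j)
=\min_{K_1,\dots,K_J}\sup_\pi\sum_jw_j\E_\pi\varphi_j(K_j).
\]
For fixed $K_1,\dots,K_J$, the last supremum is at least $\langle w,R\rangle$ for every $R\in\mathrm{DPC}(\Sigma;K_1,\dots,K_J)$. So no hyperplane separates a point of the intersection from the closure of $\mathcal D$.
\end{proof}

\subsection{An application to rank-limited jammers}

Consider one transmitter and one receiver, and suppose every $K\in\cK$ has rank less than that of $H$. Then $\cF$ contains every positive definite matrix of trace at most $\Gamma$, so $\overline\cF$ imposes only the power constraint. In particular, take the $(M,M,1)$ MIMO AVC of \cite{SG}, with $M\ge2$ antennas at each end, noise covariance $\Sigma_W$, and a single-antenna jammer in an unknown direction. By Corollary \ref{cor:mac}, its deterministic capacity is
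\[
\max_{\tr\Sigma\le\Gamma}\ \min_{\|g\|=1}\ \frac12\log\frac{\det(\Sigma+\Sigma_W+\Lambda gg^T)}{\det(\Sigma_W+\Lambda gg^T)}
\]
for every $\Lambda$, however large. Randomized codes do no better, by Fano's inequality against Gaussian jamming in each fixed direction. This rate was shown in \cite{SG} to be achievable with common randomness, and its optimality was left open.

\section{A jammer that is worse than noise}\label{sec:sep}

One might expect the gap in Corollary \ref{cor:scalar} to be an artifact. There is no gap for one user \cite{CN91}, for scalar broadcast and multiple access \cite{HKbc,PS}, in the interference regimes solved exactly in \cite{HKic}, or for i.i.d.\ noise \cite{SA}. We show that a gap does occur.

\subsection{Channel model}

Consider the single-antenna interference channel
\[
Y_1=X_1+X_2+s+W_1,\qquad Y_2=X_2+W_2,
\]
with powers $\Gamma_1,\Gamma_2$ and $\|s\|^2\le n\Lambda$. Receiver $i$ wants the message of transmitter $i$. By Theorem \ref{thm:gauss}(a), the randomized capacity region is the capacity region when $s$ is white Gaussian noise of power $\Lambda$.

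\subsection{Main result}

\begin{theorem}\label{thm:sep}
If $q\ge1$ is an integer and $\Lambda\ge q^2\Gamma_1$, then every rate pair in $\Cdiv(\Gamma_1,\Gamma_2)$ satisfies
\begin{equation}\label{eq:sep}
(q+1)R_1+R_2\le\tfrac12\log\bigl(1+(q+1)\Gamma_1+\Gamma_2\bigr).
\end{equation}
Moreover, for every $\epsilon>0$ there are powers with $0<\Lambda<\Gamma_1<\epsilon$ and a rate $R_2>0$ with the following property. The largest $R_1$ achievable together with $R_2$, by deterministic or divided codes, is positive but at most $1/2+\epsilon$ times the largest $R_1$ achievable against Gaussian noise of power $\Lambda$.
\end{theorem}

\subsection{Analysis}

A weak user does well by transmitting in a small part of the signal space that the strong user leaves empty. With independent keys the jammer can reach that part by running the weak user's encoder. The proof makes no assumption about how the users coordinate.

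\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let the jammer send the sum of $q$ independent copies of $X_1$, each with a fresh message and key. This is admissible by the triangle inequality. Then
\[
Y_1=X_1^{(0)}+X_1^{(1)}+\dots+X_1^{(q)}+X_2+W_1.
\]
Since $\kappa_1$ is independent of $\kappa_2$, the $q+1$ copies play symmetric roles. An observer who knows $Y_1$ and all the keys can therefore decode each of their messages with decoder 1. After subtracting these codewords it has $X_2+W_1$, from which decoder 2 recovers the remaining message. Given the keys, the $q+2$ codewords are independent, so their variances add. Fano's inequality and the Gaussian bound on entropy give \eqref{eq:sep}.

Now put $\Gamma_2=P$, $\Gamma_1=\theta P$ and $\Lambda=q^2\theta P$, and let $\theta\to0$ with $P$ and $q$ fixed. Against Gaussian noise, giving user 1 a fraction $\theta$ of the time achieves
\begin{align*}
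R_1^{G}&=\frac\theta2\log\Bigl(1+\frac P{1+\Lambda}\Bigr)=\frac\theta2\log(1+P)+O(\theta^2),\\
R_2&=\frac{1-\theta}2\log\Bigl(1+\frac P{1-\theta}\Bigr)=\frac12\log(1+P)-\frac\theta2\Bigl(\log(1+P)-\frac P{1+P}\Bigr)+O(\theta^2).
\end{align*}
At this $R_2$, inequality \eqref{eq:sep} gives
\begin{equation}\label{eq:ratio}
\frac{R_1}{R_1^G}\le\frac1{q+1}\Bigl(1+\frac{qP}{(1+P)\log(1+P)}\Bigr)+O(\theta).
\end{equation}
Take $q=1$, then $P$ large, and then $\theta$ small, so that $\Gamma_1<\epsilon$ and the ratio is at most $1/2+\epsilon/2$.

So far $\Lambda=\Gamma_1$. By Lemma \ref{lem:cont}, if $\Lambda$ is slightly below $\Gamma_1$ then \eqref{eq:sep} still holds up to an arbitrarily small additive term. Lowering $\Lambda$ does not decrease $R_1^G$, so the ratio stays at most $1/2+\epsilon$. Finally, $R_2<\frac12\log(1+P)$. By Corollary \ref{cor:scalar}, treating interference as noise gives a positive deterministic $R_1$ at this $R_2$.
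\end{proof}

\subsection{Examples}

Let $\Gamma_1=1/2$ and $\Gamma_2=10$, with $\Lambda$ just below $1/2$. Against Gaussian noise, giving user 1 a fraction $0.04$ of the time achieves $R_1>0.0446$ and $R_2=0.48\log(1+10/0.96)\approx1.1688$. Against the jammer, the same $R_2$ forces $R_1<0.0369$.

If the jammer may be stronger than user 1, divided codes can lose an arbitrarily large factor. Indeed, the right side of \eqref{eq:ratio} can be made arbitrarily small by taking $q$ and $P$ large and then $\theta$ small, while $\Lambda$ remains negligible relative to the noise.

\section{Conclusion}

In a single-hop Gaussian network, independent secret keys can be removed at no cost in rate whenever the jammers cannot reproduce the covariances of the wanted signals, and this restriction is necessary. Subject to it, jamming reduces to Gaussian noise of unknown covariance in broadcast and multiple-access channels. With several transmitters and receivers, a power-limited jammer can do strictly more harm than white noise, though by less than half a bit per receive antenna.

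Several questions remain. We do not know the best constant in Theorem \ref{thm:gauss}(c), or the exact capacity region in Section \ref{sec:sep}. Our proof does not cover relays, which must act before a trailer arrives, or messages shared by several transmitters. It also uses additivity in the power test, and an elimination theorem for general discrete networks with state constraints is still open.

\end{document}
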